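\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}

\title{\bfseries Sharp Restricted Isometry and Chevet Bounds\\ for Matrices with Log-Concave Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study random $n\times p$ matrices with independent log-concave rows, whose entries may be dependent and need not be unconditional. For isotropic rows, we show that restricted isometry of order $s$ and accuracy $\delta$ holds as soon as $n\gtrsim\delta^{-2}s\log(ep/s)+\delta^{-1}s\log^2(ep/s)$. Both terms are optimal. This removes the iterated logarithm left open by Adamczak, Lata{\l}a, Litvak, Pajor, and Tomczak-Jaegermann, and it rests on a sharp bound for the norms of all submatrices. For identically distributed rows, we prove a two-sided Chevet inequality, which determines the expected operator norm from any normed space into any symmetric space up to a universal constant. As an application, we bound the quadratic process of an isotropic log-concave vector on an arbitrary index set. The proofs place a convex-hull skeleton in the sample space and chain along it without using the triangle inequality. They take the recently established Kannan--Lov\'asz--Simonovits bound and the comparison of weak and strong moments as inputs.

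\medskip\noindent\textbf{MSC classes.} 60B20, 60E15, 46B09, 52A23, 94A12.

\section{Introduction}

Let $x_1,\dots,x_n\in\R^p$ be independent random vectors and let $A\in\R^{n\times p}$ have these vectors as rows. How much can $A$ distort the elements of a given set $T\subset\R^p$?

The best-known instance comes from compressed sensing. Here, $T$ consists of the unit vectors with at most $s$ non-zero entries, and the distortion is measured by the \emph{restricted isometry constant} \cite{CT}
\[
\delta_s:=\sup_{\|t\|_2=1,\ \|t\|_0\le s}\Big|\tfrac1n\|At\|_2^2-1\Big| .
\]
For isotropic sub-Gaussian rows, $\delta_s$ is small once $n\gtrsim s\log(ep/s)$. Isotropic \emph{log-concave} rows, such as uniform samples from a convex body, are only sub-exponential. Already for independent exponential entries, one needs $n\gtrsim s\log^2(ep/s)$ \cite{ALPT11}.

Adamczak, Lata{\l}a, Litvak, Pajor, and Tomczak-Jaegermann proved that this sample size suffices for \emph{unconditional} log-concave rows, that is, for laws invariant under sign changes of the coordinates \cite{ALLPT12}. For general log-concave rows and $n\le p$, they obtained the condition
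\begin{equation}\label{eq:old}
n\ge C(\delta)\cdot s\log^2(ep/s)\cdot\log\log(3s)
\end{equation}
for $\delta_s\le\delta$ \cite{ALLPT14}. The last factor comes from their estimate of $A_{k,s}$, the largest spectral norm of a $k\times s$ submatrix of $A$. In the unconditional case, $A_{k,s}$ is controlled by a version of Chevet's inequality, but that version fails for general log-concave matrices \cite{ALLPT12}. This leaves the following problem.

\begin{problem}\label{prob}
Can the iterated logarithm be removed from \eqref{eq:old}, and from the underlying bound for $A_{k,s}$, without assuming unconditionality? Which form of Chevet's inequality holds for general log-concave rows?
\end{problem}

We settle the first question completely. We answer the second one for all domains and all symmetric target norms.

\subsection{A Sharp Restricted Isometry Bound}

Our answer to the first question also gives the exact dependence on the accuracy.

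\begin{theorem}\label{thm:rip}
Let $x_1,\dots,x_n\in\R^p$ be independent, isotropic, and log-concave, and let $1\le s\le p$. Then
\begin{equation}\label{eq:rip}
\E\,\delta_s\lesssim\sqrt{\frac{s\log(ep/s)}{n}}+\frac{s\log^2(ep/s)}{n}.
\end{equation}
For $s\ge2$, the supremum of $\E\,\delta_s$ over all such ensembles has the order of the right-hand side. Moreover, there are universal constants $C,c>0$ such that for $\delta\in(0,1)$ and
\[
n\ge C\big(\delta^{-2}s\log(ep/s)+\delta^{-1}s\log^2(ep/s)\big),
\]
we have $\delta_s\le\delta$ with probability at least $1-3\exp(-c\delta^2n)-2\exp(-c\sqrt{\delta n})$.
\end{theorem}

The first term in \eqref{eq:rip} is the Gaussian one. The squared logarithm appears only in the second term, and a single exponential row already produces it.

\subsection{Contributions and Overview}

Our starting point is the approach of Genzel and Kipp \cite{GK} to the generalized Lasso with sub-exponential data. They replace the index set of a linear process by a \emph{skeleton}, a set whose convex hull contains it, and chain on the skeleton under a Bernstein-type tail condition.

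We use this idea in the sample space $\R^n$ instead of the parameter space $\R^p$. By duality, an operator norm of $A$ is the supremum of the convex function $v\mapsto\sup_{t\in T}|\ip{A^Tv}{t}|$ over a ball in $\R^n$. It therefore suffices to consider a skeleton of that ball. Ours consists of step vectors, for which $A^Tv$ is a sum of independent blocks.

Bounding the blocks separately and adding the results would lose an unbounded factor. Instead, we exchange them for independent copies one at a time, inside a single convex function. Each exchange costs only a weak moment of the block. The strong moment is paid once, at the end.

Section~\ref{sec:main} states the two-sided Chevet inequality (Theorem~\ref{thm:chevet}), the submatrix bound (Theorem~\ref{thm:sub}), and the bound for quadratic processes (Theorem~\ref{thm:quad}). Section~\ref{sec:app} contains applications, and Section~\ref{sec:concl} lists what remains open. The proofs are in Section~\ref{sec:proofs}.

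\subsection{Differentiation from Previous Works}

The closest work is \cite{ALLPT14}. For $n\le p$, it bounds $A_{k,s}$ by a multiple of
\[
\sqrt{\log\log(3s)}\cdot\sqrt s\log(ep/s)+\sqrt k\log(en/k).
\]
The proof splits a sparse vector into about $\log\log s$ blocks, and the extra factor arises when their contributions are added. Theorem~\ref{thm:sub} removes it. Note that exact recovery by $\ell^1$-minimization is possible with fewer rows than restricted isometry requires \cite{LM}. The small-ball method used there and in \cite{GK} controls $\|At\|_2$ only from below.

Two-sided Chevet inequalities are known for Gaussian entries \cite{Chevet}, exponential entries \cite{ALLPT12}, and Weibull entries with shape parameter in $[1,2]$ \cite{LS24}. For operators from $\ell^r$ to $\ell^{r'}$, sharp bounds are known for i.i.d.\ entries with regular moments \cite{LS25}. All these results assume independent entries. Theorem~\ref{thm:chevet} allows any log-concave dependence within a row.

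For quadratic processes, the sub-Gaussian theory goes back to \cite{KM}. Log-concave vectors were treated in \cite{ALPT10,ALPT11b} when $T$ is the sphere, and by Mendelson and Paouris \cite{MP} for general $T$ under unconditionality.

Several of our tools are borrowed. Splitting a vector into blocks by the size of its entries, and truncating large summands, are standard in this area \cite{ALPT10,ALLPT14}. The chaining for products in Subsection~\ref{ss:quad} follows \cite{MP,Men}. Enlarging a convex set by a centroid body is an idea from \cite{LW}. Finally, we rely on two recent results, available as preprints and stated below as Theorems~\ref{thm:kls} and~\ref{thm:ws}. Theorems~\ref{thm:rip} and~\ref{thm:sub} use only the first, while Theorems~\ref{thm:chevet} and~\ref{thm:quad} use only the second.

\subsection{Notation}

The letters $C,c$ denote positive universal constants. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. A random vector is \emph{isotropic} if it is centered with identity covariance. Log-concave laws may be supported on an affine subspace.

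For a vector $y$, let $y_1^*\ge y_2^*\ge\dots$ be the absolute values of its entries in decreasing order, and put $\|y\|_{(k)}:=(\sum_{i\le k}(y_i^*)^2)^{1/2}$. For a bounded non-empty set $T\subset\R^p$, put
\[
\|y\|_T:=\sup_{t\in T}|\ip yt|,\qquad d(T):=\sup_{t\in T}\|t\|_2,\qquad w(T):=\E\|g\|_T,
\]
where $g$ is a standard Gaussian vector. The unit ball of $\ell^r$ in $\R^n$ is $B_r^n$.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries and the Dyadic Skeleton}

The first external result is the Kannan--Lov\'asz--Simonovits bound. See \cite[Thm.~1.1]{BKL}, which builds on work of Song and Zhang, and also \cite{BK}.

\begin{theorem}[\cite{BKL,BK}]\label{thm:kls}
Every isotropic log-concave vector $x$ satisfies $\operatorname{Var}f(x)\lesssim\E\|\nabla f(x)\|_2^2$ for all locally Lipschitz $f$.
\end{theorem}

By a classical argument \cite{GM}, this yields a universal $c_0>0$ such that
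\begin{equation}\label{eq:exp}
\E\exp\big(c_0(f(x)-\E f(x))\big)\le2\qquad\text{for all $1$-Lipschitz }f.
\end{equation}
The second result was conjectured by Lata{\l}a \cite[Conj.~1.1]{Lat} and proved by Zhang.

\begin{theorem}[\cite{Zhang}]\label{thm:ws}
Let $Y$ be a log-concave vector, let $T$ be bounded, and let $q\ge1$. Then
\[
\big(\E\|Y\|_T^q\big)^{1/q}\lesssim\E\|Y\|_T+\sup_{t\in T}\|\ip Yt\|_{L^q}.
\]
\end{theorem}

A norm on $\R^n$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. Examples are the $\ell^r$-norms, Orlicz and Lorentz norms, and $\|\cdot\|_{(k)}$. We normalize it so that the coordinate vectors have norm one. The unit ball $V$ of the dual norm then satisfies $B_1^n\subset V\subset B_\infty^n$.

\begin{definition}[Dyadic skeleton]\label{def:skel}
Let $J:=\lfloor\log_2n\rfloor$. For $0\le j\le J$, let $n_j$ be the number of indices $i\le n$ with $2^j\le i<2^{j+1}$, and put
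\[
\lambda_j:=\log(en/2^j),\qquad q_j:=2^j\lambda_j .
\]
A \emph{profile} is a non-increasing sequence $a=(a_0,\dots,a_J)$ with values in $\{1,\frac12,\dots,2^{-J}\}$. Its \emph{step vector} $\bar a\in\R^n$ has the entries $\bar a_i:=a_j$ for $2^j\le i<2^{j+1}$. Let $S(a)$ be the set of all signed permutations of $\bar a$. The \emph{dyadic skeleton} of $V$ is the union of the sets $S(a)$ over
\[
a\in\mathcal A(V):=\{a\text{ a profile}\mid\bar a\in6V\}.
\]
\end{definition}

\begin{fact}\label{fact:skel}
We have $|\mathcal A(V)|\le2n^2$, and the convex hull of the dyadic skeleton contains $V$.
\end{fact}

\subsection{A Two-Sided Chevet Inequality}

The norm $\sup_{t\in T}\|At\|$ is a supremum over pairs $(t,v)\in T\times V$. Fixing either variable gives a lower bound for its expectation. Our main result says that one of these two bounds is always sharp.

\begin{theorem}[Chevet inequality for log-concave rows]\label{thm:chevet}
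Let the rows of $A$ be independent copies of a log-concave vector $x\in\R^p$. Let $T\subset\R^p$ be bounded, and let $\|\cdot\|$ be a symmetric norm on $\R^n$ with dual unit ball $V$. Then
\begin{equation}\label{eq:chevet}
\E\sup_{t\in T}\|At\|\asymp\sup_{t\in T}\E\|At\|+\sup_{v\in V}\E\Big\|\sum_{i=1}^nv_ix_i\Big\|_T .
\end{equation}
\end{theorem}

For standard Gaussian rows, the right-hand side equals $d(T)w(V)+d(V)w(T)$, which is Chevet's expression. The rows must be identically distributed. For a diagonal Gaussian matrix, $T=B_2^n$, and the Euclidean norm, the left-hand side has order $\sqrt{\log n}$ while the right-hand side is at most~$2$.

\subsection{Submatrices and Quadratic Processes}

For isotropic rows with different distributions, the same method gives the worst-case bound. Observe that $A_{k,s}=\sup\{\|At\|_{(k)}\mid\|t\|_2=1,\ \|t\|_0\le s\}$.

\begin{theorem}[Norms of submatrices]\label{thm:sub}
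Let $x_1,\dots,x_n\in\R^p$ be independent, isotropic, and log-concave. For $1\le k\le n$, $1\le s\le p$, and $u\ge0$, with probability at least $1-2e^{-u}$,
\[
A_{k,s}\lesssim\sqrt s\log(ep/s)+\sqrt k\log(en/k)+u .
\]
\end{theorem}

For exponential entries, the first two terms are attained by a single row and a single column, respectively. Theorem~\ref{thm:chevet} also suggests how to measure the size of a general index set.

\begin{theorem}[Quadratic process]\label{thm:quad}
Let the rows of $A$ be independent copies of an isotropic log-concave vector, and let $T\subset\R^p$ be bounded. Put
\[
m_n(T):=\sup_{v\in\Sph^{n-1}}\E\|A^Tv\|_T,\qquad\Gamma(T):=w(T)+m_n(T).
\]
Then
\[
\E\sup_{t\in T}\Big|\tfrac1n\|At\|_2^2-\|t\|_2^2\Big|\lesssim\frac{d(T)\,\Gamma(T)}{\sqrt n}+\frac{\Gamma(T)^2}{n}.
\]
\end{theorem}

The parameter $m_n(T)$ cannot be omitted, since the left-hand side is at least $m_n(T)^2/n-d(T)^2$.

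\section{Applications and Examples}\label{sec:app}

\subsection{Empirical Moments and Independent Entries}

For $\ell^r$-norms, the first term in \eqref{eq:chevet} is explicit. The left-hand side below was studied by Gu\'edon and Rudelson \cite{GR}, whose upper bound requires $T$ to be uniformly convex and contains a factor logarithmic in $n$.

\begin{corollary}\label{cor:lr}
Let $x$ be symmetric and log-concave, let $1\le r\le\infty$, and let $r'$ be the conjugate exponent. With $\rho:=\min\{r,\log(en)\}$,
\[
\E\sup_{t\in T}\|At\|_r\asymp n^{1/r}\sup_{t\in T}\|\ip xt\|_{L^\rho}+\sup_{v\in B_{r'}^n}\E\|A^Tv\|_T .
\]
\end{corollary}

If $A$ has i.i.d.\ log-concave entries, Theorem~\ref{thm:chevet} applies to $A^T$ as well. The two-sided Chevet inequality then holds whenever one of the two norms is symmetric. The same is true for Rademacher entries, because by the contraction principle they give the same expected suprema as uniform entries, up to constants.

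\subsection{Restricted Isometry for a Fixed Distribution}

Theorem~\ref{thm:rip} describes the worst ensemble. For a given distribution, the deviation from Gaussian behavior is captured by a single number.

\begin{corollary}\label{cor:fixed}
Let the rows be independent copies of an isotropic log-concave vector, and assume that $k:=\lceil s\log(ep/s)\rceil\le n$. With $\mu:=\sup_{v\in\Sph^{k-1}}\E\|\sum_{i\le k}v_ix_i\|_{(s)}$, we have
\[
\frac{\mu^2-k}{n}\le\E\,\delta_s\lesssim\sqrt{\frac kn}+\frac{\mu^2}{n}.
\]
\end{corollary}

\subsection{Bounds for the Complexity Parameter}

For $v\in\Sph^{n-1}$, the vector $A^Tv$ in Theorem~\ref{thm:quad} is isotropic and log-concave. If the rows are unconditional, then so is $A^Tv$. In that case, $\Gamma(T)\lesssim\E\|\mathcal E\|_T$ by \cite{Lat09}, where $\mathcal E$ has independent symmetric exponential entries, and we recover the estimate of \cite{MP}. If $T=\Sigma^{1/2}B_2^p$, then $\Gamma(T)\le2\sqrt{\operatorname{tr}\Sigma}$ for all isotropic log-concave rows. This is the effective-rank bound for sample covariance matrices, cf.\ \cite{ALPT11b,Zhi}.

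In general, the marginals of $A^Tv$ are sub-exponential, so generic chaining \cite{Tal} gives
\[
\Gamma(T)\lesssim\inf\big\{\gamma_1(S,\|\cdot\|_2)\mid\conv(S)\supset T\cup\{0\}\big\}.
\]
The right-hand side is the m-complexity of $T\cup\{0\}$ from \cite{GK} in the sub-exponential case. It was introduced for the multiplier process. For log-concave data, it thus controls the quadratic process as well, from both sides.

\section{Conclusion and Outlook}\label{sec:concl}

Unconditionality plays no role in the restricted isometry property of log-concave ensembles, and neither does the iterated logarithm. Two questions remain open.
\begin{itemize}
\item \textbf{Arbitrary target norms.} We do not know whether \eqref{eq:chevet} holds for every norm on $\R^n$. Our proof needs a skeleton whose increments have disjoint supports.
\item \textbf{The leading term of the quadratic process.} For sparse vectors, Theorem~\ref{thm:rip} has the Gaussian width in its leading term, whereas Theorem~\ref{thm:quad} has $\Gamma(T)$. A two-sided description of this term for general $T$ is missing.
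\end{itemize}

\section{Proofs of the Main Results}\label{sec:proofs}

Elementary facts on log-concave variables are collected in Proposition~\ref{prop:facts}.

\subsection{Exchanging One Block}

The next lemma compares a convex function of a block with its mean. The constant $L$ dilates the block instead of multiplying the function. For this reason, constants do not accumulate when the lemma is iterated.

\begin{lemma}\label{lem:ws}
There are universal constants $L,C$ with the following property. Let $Y$ be symmetric and log-concave, and let $F$ be convex with $|F(y)-F(y')|\le\|y-y'\|_T$. For $q\ge1$, put $\sigma:=\sup_{t\in T}\|\ip Yt\|_{L^q}$. Then, for every $y$,
\[
\Prob\big(F(y+Y)>\E F(y+LY)+C\sigma\big)\le2e^{-q}.
\]
\end{lemma}

\begin{proof}
We may assume that $y=0$, that $F(0)=0$, and that the support of $Y$ spans the space. Put $G(z):=\frac12(F(Lz)+F(-Lz))$. This function is convex, even, and non-negative. It vanishes at $0$ and is $L$-Lipschitz for $\|\cdot\|_T$. Moreover, $M:=\E G(Y)=\E F(LY)$. The closed symmetric convex set $K:=\{G\le3M\}$ satisfies $\Prob(Y\in K)\ge2/3$.

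Let $Z$ be the convex body with support function $t\mapsto\|\ip Yt\|_{L^q}$. Then $\|z\|_T\le\sigma$ for $z\in Z$. Let $D$ be the polar of $K+Z$, so that $K+Z=\{\|\cdot\|_D\le1\}$. Since $K\subset K+Z$, Borell's lemma gives $\E\|Y\|_D\lesssim1$. Since $Z\subset K+Z$, we have $\|\ip Yt\|_{L^q}\le1$ for all $t\in D$. By Theorem~\ref{thm:ws} and Markov's inequality, there is a universal $C_1$, independent of $L$, such that $Y/C_1\in K+Z$ with probability at least $1-e^{-q}$.

On this event, $G(Y/C_1)\le3M+L\sigma$. Choosing $L:=6C_1$ and using convexity, we get
\[
F(Y)+F(-Y)=2G(Y/L)\le\tfrac13G(Y/C_1)\le M+\tfrac13L\sigma .
\]
Let $h$ be a subgradient of $F$ at $0$, so that $F(-Y)\ge-\ip hY$. By the Lipschitz condition, $h$ lies in the closed convex hull of $T\cup-T$. Hence $\|\ip hY\|_{L^q}\le\sigma$, and $\ip hY\le e\sigma$ with probability at least $1-e^{-q}$. On both events, $F(Y)\le M+(L/3+e)\sigma$.
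\end{proof}

For isotropic rows, there is a cruder version that does not need Theorem~\ref{thm:ws}.

\begin{lemma}\label{lem:kls}
Let $x_i$, $i\in I$, be independent, isotropic, and log-concave. Let $F$ be $1$-Lipschitz for $\|\cdot\|_2$, let $\alpha>0$, and put $Y:=\alpha\sum_{i\in I}x_i$. Then, for every $y$ and $q\ge0$,
\[
\Prob\big(F(y+Y)>\E F(y+Y)+c_0^{-1}\alpha(|I|+q)\big)\le e^{-q}.
\]
\end{lemma}

\begin{proof}
Reveal the $x_i$ one at a time. Given the past, each increment of the Doob martingale of $F(y+Y)$ is a centered $\alpha$-Lipschitz function of $x_i$. By \eqref{eq:exp}, the variable $\exp(c_0(F(y+Y)-\E F(y+Y))/\alpha)$ has mean at most $2^{|I|}$. Now apply Markov's inequality.
\end{proof}

\subsection{Chaining Along the Skeleton}

\begin{proof}[Proof of Fact~\ref{fact:skel}]
There are $\binom{2J+1}{J+1}\le2n^2$ profiles. Given $v\in V$, let $a_j$ be the least element of $\{1,\frac12,\dots,2^{-J}\}$ with $a_j\ge v^*_{2^j}$. Then
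\[
v_i^*\le\bar a_i\le2v^*_{\lceil i/2\rceil}+2/n\qquad\text{for all }i\le n.
\]
The vector $(v^*_{\lceil i/2\rceil})_{i\le n}$ is a sum of two vectors, each dominated entrywise by a permutation of $v^*$. It therefore lies in $2V$. Since also $(\frac1n,\dots,\frac1n)\in V$, we get $\bar a\in6V$. By the left inequality, $v$ lies in a box whose vertices belong to $S(a)$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $x_1,\dots,x_n\in\R^p$ be independent, and let $\Theta$ be a set with $\log|\Theta|\lesssim\log(en)$. For each $\theta\in\Theta$, let a profile $a^\theta$, continuous functions $F^\theta_{-1},\dots,F_J^\theta\colon\R^p\to[0,\infty)$, and numbers $b_0^\theta,\dots,b_J^\theta\ge0$ be given. Assume that
\begin{equation}\label{eq:step}
\Prob\Big(F_j^\theta\Big(y+a^\theta_j\sum_{i\in I}\varepsilon_ix_i\Big)>F^\theta_{j-1}(y)+ub_j^\theta\Big)\le2e^{-uq_j}
\end{equation}
for all $\theta$, $0\le j\le J$, $y\in\R^p$, $u\ge1$, all $I\subset\{1,\dots,n\}$ with $|I|=n_j$, and all signs $\varepsilon_i$. Then
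\[
\E\max_{\theta\in\Theta}\max_{v\in S(a^\theta)}F_J^\theta(A^Tv)\le\max_{\theta\in\Theta}F_{-1}^\theta(0)+C\max_{\theta\in\Theta}\sum_{j=0}^Jb_j^\theta .
\]
\end{proposition}

\begin{proof}
An \emph{arrangement} of depth $j$ consists of disjoint sets $I_0,\dots,I_j$ with $|I_l|=n_l$, together with a sign $\varepsilon_i$ for each of their elements. Since $\lambda_l=\lambda_j+(j-l)\log2$ and $\lambda_j\ge1$, we have $\sum_{l\le j}q_l\le4q_j$. The number of arrangements of depth $j$ is therefore at most
\[
\prod_{l\le j}2^{n_l}\binom n{n_l}\le\prod_{l\le j}\Big(\frac{2en}{2^l}\Big)^{2^l}\le e^{8q_j}.
\]
Also $\log(en)=q_0\le4q_j$. So there are at most $e^{C_1q_j}$ pairs of an index $\theta$ and an arrangement of depth $j$, where $C_1\ge1$ is universal.

For such a pair, put $Y_j:=\sum_{l\le j}a_l^\theta\sum_{i\in I_l}\varepsilon_ix_i$ and $Y_{-1}:=0$. The rows indexed by $I_j$ are independent of $Y_{j-1}$. Applying \eqref{eq:step} conditionally, we see that
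\begin{equation}\label{eq:link}
F_j^\theta(Y_j)\le F^\theta_{j-1}(Y_{j-1})+ub_j^\theta
\end{equation}
fails with probability at most $2e^{-uq_j}$. Let $u\ge2C_1$. As $q_j\ge2^j$, inequality \eqref{eq:link} holds for all $j$ and all pairs outside an event of probability at most $2\sum_je^{-u2^j/2}\le4e^{-u/2}$.

Every $v\in S(a^\theta)$ satisfies $A^Tv=Y_J$ for some arrangement of depth $J$. Summing \eqref{eq:link} along its initial segments gives $F_J^\theta(A^Tv)\le F^\theta_{-1}(0)+u\sum_jb_j^\theta$. It remains to integrate over $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chevet}}

Denote the two terms on the right-hand side of \eqref{eq:chevet} by $W_1$ and $W_2$. The identity
\[
\sup_{t\in T}\|At\|=\sup_{v\in V}\|A^Tv\|_T
\]
gives the lower bound. For the upper bound, let $A'$ be an independent copy of $A$. By Jensen's inequality, $\E\sup_t\|At\|\le\E\sup_t\|(A-A')t\|+W_1$. Passing to $A-A'$ at most doubles $W_1$ and $W_2$. We may thus assume that $x$ is symmetric. Put
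\[
\tau_j(t):=\|\ip xt\|_{L^{\lambda_j}},\qquad\tau_*:=\sup_{t\in T}\tau_J(t).
\]
If $\tau_*=0$, there is nothing to prove, so let $\tau_*>0$.

\paragraph{Step 1 (a lower bound for $W_1$):}
We claim that
\begin{equation}\label{eq:W1}
\sum_{j=0}^Ja_j2^j\tau_j(t)\lesssim W_1\qquad\text{for all }a\in\mathcal A(V),\ t\in T.
\end{equation}
Put $\xi:=At$ and $a_{J+1}:=0$. Since $\bar a\in6V$, summation by parts and Proposition~\ref{prop:facts}(iii) give
\[
6W_1\ge\E\sum_{i\le n}\bar a_i\xi_i^*\ge\sum_j(a_j-a_{j+1})\,\E\sum_{i\le2^j}\xi_i^*\gtrsim\sum_j(a_j-a_{j+1})2^j\tau_j(t).
\]
By Proposition~\ref{prop:facts}(i), $\tau_l(t)\lesssim(1+j-l)\tau_j(t)$ for $l\le j$. Hence $\sum_{l\le j}2^l\tau_l(t)\lesssim2^j\tau_j(t)$. Inserting this and exchanging the sums proves \eqref{eq:W1}.

\paragraph{Step 2 (sorting $T$ by moment growth):}
Let $h_j(t)$ be the least integer $h\ge0$ with $\tau_j(t)\le2^h\tau_*$. The sequence $(h_j(t))_j$ is non-increasing. It is bounded by an integer $H$ with $2^H\lesssim\log(en)$, because $\tau_0(t)\lesssim\lambda_0\tau_*$. These sequences partition $T$ into at most $2^{J+1+H}\lesssim n\log(en)$ classes.

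If $T'$ is a class and $t'\in T'$, then $\sup_{t\in T'}\tau_j(t)\le2\tau_j(t')+\tau_*$ for all $j$. Since $\tau_J\le\tau_j$, the bound \eqref{eq:W1} also gives $\tau_*\sum_ja_j2^j\lesssim W_1$. Therefore
\begin{equation}\label{eq:class}
\sum_{j=0}^Ja_j2^j\sup_{t\in T'}\tau_j(t)\lesssim W_1\qquad\text{for all }a\in\mathcal A(V).
\end{equation}

\paragraph{Step 3 (exchanging the blocks):}
Let $\Theta$ consist of the pairs $\theta=(a,T')$, where $a\in\mathcal A(V)$ and $T'$ is a class. Let $Z_0,\dots,Z_J$ be independent, with $Z_l$ a sum of $n_l$ independent copies of $x$. With $L$ from Lemma~\ref{lem:ws}, define
\[
F_j^\theta(y):=\E\Big\|y+L\sum_{l>j}a_lZ_l\Big\|_{T'},\qquad-1\le j\le J.
\]
These functions are convex and $1$-Lipschitz for $\|\cdot\|_{T'}$. Moreover, $F_J^\theta=\|\cdot\|_{T'}$ and $F_{-1}^\theta(0)=L\,\E\|A^T\bar a\|_{T'}\le6LW_2$.

If $|I|=n_j$, then $Y:=a_j\sum_{i\in I}\varepsilon_ix_i$ has the same law as $a_jZ_j$. Hence $\E F_j^\theta(y+LY)=F^\theta_{j-1}(y)$. By Proposition~\ref{prop:facts}(i) and (ii),
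\[
\|\ip Yt\|_{L^{uq_j}}\lesssim u\,a_j2^j\tau_j(t)\qquad\text{for }u\ge1.
\]
Lemma~\ref{lem:ws} with $q=uq_j$ now yields \eqref{eq:step} with $b_j^\theta:=Ca_j2^j\sup_{t\in T'}\tau_j(t)$. By Fact~\ref{fact:skel}, Proposition~\ref{prop:chain}, and \eqref{eq:class},
\[
\E\sup_{v\in V}\|A^Tv\|_T\le\E\max_{\theta\in\Theta}\max_{v\in S(a)}F_J^\theta(A^Tv)\le6LW_2+CW_1 .
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:sub}}

Let $V$ be the convex hull of the $k$-sparse unit vectors in $\R^n$. It is the dual unit ball of $\|\cdot\|_{(k)}$, and $A_{k,s}=\sup_{v\in V}\|A^Tv\|_{(s)}$. We apply Proposition~\ref{prop:chain} with $\Theta=\mathcal A(V)$. Fix $a\in\mathcal A(V)$, and note that $\sum_ja_j^2n_j=\|\bar a\|_2^2\le36$.

Choose a universal $c>0$ such that $\E e^{z\xi}\le e^{Cz^2}$ for $|z|\le c$ and every centered log-concave $\xi$ of variance one. Put $h:=c^{-1}\log(ep/s)$. Define functions on $\R$ by $\varphi_J(r):=\max\{|r|-h,0\}$ and
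\[
\varphi_{j-1}(r):=\max_{I,\varepsilon,m}\Big\|\varphi_j\Big(r+a_j\sum_{i\in I}\varepsilon_ix_{i,m}\Big)\Big\|_{L^2}.
\]
The maximum runs over all $I$ with $|I|=n_j$, all signs, and all coordinates $m\le p$. By Minkowski's inequality, every $\varphi_j$ is $1$-Lipschitz. Hence so is
\[
F_j(y):=\Big(\sum_{m\le p}\varphi_j(y_m)^2\Big)^{1/2}.
\]
By Jensen's inequality, $\E F_j(y+a_j\sum_{i\in I}\varepsilon_ix_i)\le F_{j-1}(y)$. Since $n_j\le q_j$, Lemma~\ref{lem:kls} gives \eqref{eq:step} with $b_j:=2c_0^{-1}a_jq_j$.

We next bound $F_{-1}(0)$. We have $\varphi_J(r)^2\lesssim e^{-ch}\cosh(cr)$. As $a_j\le1$,
\[
\E\cosh\Big(c\Big(r+a_j\sum_{i\in I}\varepsilon_ix_{i,m}\Big)\Big)\le\cosh(cr)\exp(Cc^2a_j^2n_j).
\]
Backward induction yields $\varphi_{-1}(0)^2\lesssim e^{-ch}\le s/p$, so that $F_{-1}(0)\lesssim\sqrt s$.

For $2^{j-1}<i\le2^j$, we have $\bar a_i\ge a_j$ and $\log(en/i)\ge\lambda_j$. Using $\bar a\in6V$, we obtain
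\[
\sum_ja_jq_j\le2\sum_{i\le n}\bar a_i\log(en/i)\le12\Big(\sum_{i\le k}\log^2(en/i)\Big)^{1/2}\lesssim\sqrt k\log(en/k).
\]
Finally, $\|y\|_{(s)}\le h\sqrt s+F_J(y)$. Fact~\ref{fact:skel} and Proposition~\ref{prop:chain} therefore give
\[
\E A_{k,s}\lesssim\sqrt s\log(ep/s)+\sqrt k\log(en/k).
\]
The matrix $A$ is an isotropic log-concave vector in $\R^{np}$, and $A_{k,s}$ is a $1$-Lipschitz function of it. The tail bound follows from \eqref{eq:exp}. \qed

\subsection{Products of Marginals}

The next lemma reduces quadratic deviations to the $k$ largest rows.

\begin{lemma}\label{lem:prod}
Let $x_1,\dots,x_n$ be independent, isotropic, and log-concave. Let $1\le k\le n$, and let $\mathcal P\subset\R^p\times2B_2^p$ satisfy $|\mathcal P|\le e^{4k}$. For $u\ge1$, with probability at least $1-3e^{-uk}$, all $(y,z)\in\mathcal P$ satisfy
\[
\big|\ip{Ay}{Az}-n\ip yz\big|\le Cu^2\|y\|_2\sqrt{nk}+\|Ay\|_{(k)}\|Az\|_{(k)} .
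\]
\end{lemma}

\begin{proof}
Fix $(y,z)$, and put $\zeta_i:=\ip{x_i}y$ and $\eta_i:=\ip{x_i}z$. Let $\bar\eta_i$ be the point of $[-h,h]$ nearest to $\eta_i$, where $h:=C_1u\log(en/k)$ and $C_1$ is a large universal constant.

We have $\Prob(|\eta_i|>h)\le2e^{-ch}$. The probability that at least $k$ of the $|\eta_i|$ exceed $h$ is thus at most $(2e^{-ch}en/k)^k\le e^{-5uk}$. Outside this event,
\[
\Big|\sum_i\zeta_i(\eta_i-\bar\eta_i)\Big|\le\|Ay\|_{(k)}\|Az\|_{(k)} .
\]
By H\"older's inequality, $\sum_i|\E\zeta_i(\eta_i-\bar\eta_i)|\lesssim n\|y\|_2e^{-ch/2}\le k\|y\|_2$.

For integers $m\ge2$, Proposition~\ref{prop:facts}(i) gives
\[
\E|\zeta_i\bar\eta_i|^m\le h^{m-2}\|\zeta_i\|_{L^{2m}}^m\|\eta_i\|_{L^4}^2\le m!\,(C\|y\|_2)^mh^{m-2}.
\]
By Bernstein's inequality, with probability at least $1-2e^{-5uk}$,
\[
\Big|\sum_i(\zeta_i\bar\eta_i-\E\zeta_i\bar\eta_i)\Big|\lesssim\|y\|_2\big(\sqrt{nuk}+huk\big)\lesssim u^2\|y\|_2\sqrt{nk}.
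\]
Since $\sum_i\E\zeta_i\eta_i=n\ip yz$, a union bound over $\mathcal P$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rip}}

Put $q:=s\log(ep/s)$. Choose a $\frac14$-net in the unit sphere of every $s$-dimensional coordinate subspace. The union $\mathcal N$ of these nets has at most $(9ep/s)^s\le e^{4q}$ elements, and $n\delta_s\le2\max_{t\in\mathcal N}|\|At\|_2^2-n|$. For every integer $k$ with $q\le k\le n$, Lemma~\ref{lem:prod} shows that
\begin{equation}\label{eq:net}
n\delta_s\lesssim u^2\sqrt{nk}+A_{k,s}^2\qquad\text{with probability at least }1-3e^{-uk}.
\end{equation}
We will also use that $k\log^2(en/k)\lesssim\sqrt{nk}$.

\paragraph{Upper bounds:}
If $q\le n$, take $k=\lceil q\rceil$, integrate \eqref{eq:net}, and apply Theorem~\ref{thm:sub}. This gives \eqref{eq:rip}. If $q>n$, then $n\delta_s\le n+A_{n,s}^2$, whose mean is at most $Cs\log^2(ep/s)$ by Theorem~\ref{thm:sub}.

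For the tail bound, take $k=\lceil c_1\delta^2n\rceil$ with a small universal $c_1>0$. If the constant $C$ in the sample-size condition is at least $1/c_1$, then $q\le k\le\min\{n,2c_1\delta^2n\}$. Use \eqref{eq:net} with $u=1$ and Theorem~\ref{thm:sub} with $u=\sqrt{c_1\delta n}$. With the claimed probability, we get $n\delta_s\lesssim(\sqrt{c_1}+C^{-1})\delta n$. Hence $\delta_s\le\delta$ for suitable $c_1$ and $C$.

\paragraph{Lower bounds:}
Let $A$ be Gaussian and $s\ge2$. For an $(s-1)$-sparse unit vector $t$ orthogonal to $e_1$, comparing the vectors $(e_1\pm t)/\sqrt2$ gives $\ip{Ae_1}{At}\le n\delta_s$. Conditioning on $Ae_1$, we get
\[
n\,\E\,\delta_s\ge\E\|Ae_1\|_2\cdot\E\|g\|_{(s-1)}\gtrsim\sqrt{nq},
\]
where $g$ is standard Gaussian in $\R^{p-1}$.

Now let $A$ have symmetric exponential entries of variance one. Let $t$ be an $s$-sparse unit vector with $\ip{x_1}t=\|x_1\|_{(s)}$. It is independent of the other rows, so by Proposition~\ref{prop:facts}(iii),
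\[
n\,\E\,\delta_s\ge\E\|x_1\|_{(s)}^2-1\ge cs\log^2(ep/s)-1.
\]
Since $\sqrt{nq}\ge1$, the larger of these two bounds matches \eqref{eq:rip}. \qed

\subsection{Proof of Theorem~\ref{thm:quad}}\label{ss:quad}

By scaling, let $d(T)=1$. Then $\Gamma:=\Gamma(T)\ge\sqrt{2/\pi}$. Put $Q(t):=\|At\|_2^2-n\|t\|_2^2$ and $H_k(S):=\sup_{t\in S}\|At\|_{(k)}$. For every set $S$ with $\|\cdot\|_S\le2\|\cdot\|_T$, Theorem~\ref{thm:chevet} and Proposition~\ref{prop:facts}(i), (iv) give
\begin{equation}\label{eq:H}
\|H_k(S)\|_{L^2}\lesssim\Gamma+d(S)\sqrt k\log(en/k).
\end{equation}
If $\Gamma^2>n/2$, then $\E\sup_T|Q|\le\E H_n(T)^2+n\lesssim\Gamma^2$, and we are done. Otherwise, let $j_0\ge0$ be the least integer with $2^{j_0}\ge\Gamma^2$. Then $2^{j_0}\le2\Gamma^2$ and $j_0\le J$.

By the majorizing measure theorem \cite{Tal}, there are maps $\pi_j\colon T\to T$, each taking at most $2^{2^j}$ values, such that $\sum_j2^{j/2}\|t-\pi_jt\|_2\lesssim w(T)$ for all $t\in T$. Put $t_{j_0-1}:=0$ and $t_j:=\pi_jt$ for $j\ge j_0$. With $y_j:=t_j-t_{j-1}$ and $z_j:=t_j+t_{j-1}$,
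\[
Q(t_J)=\sum_{j=j_0}^J\big(\ip{Ay_j}{Az_j}-n\ip{y_j}{z_j}\big),\qquad\sum_{j=j_0}^J2^{j/2}\|y_j\|_2\lesssim\Gamma .
\]
Let $S_j$ and $S_j'$ be the sets of values of $y_j$ and $z_j$ as $t$ varies. Then $d(S_j)\lesssim2^{-j/2}\Gamma$ and $d(S_j')\le2$.

There are at most $2^{2^{j+1}}$ pairs $(y_j,z_j)$. Apply Lemma~\ref{lem:prod} with $k=2^j$ on each level, and integrate over $u$. Together with \eqref{eq:H}, the Cauchy--Schwarz inequality, and $\Gamma\le2^{j/2}$, this gives
\begin{align*}
\E\sup_{t\in T}|Q(t_J)|&\lesssim\Gamma\sqrt n+\sum_{j=j_0}^J\E\,H_{2^j}(S_j)H_{2^j}(S_j')\\
&\lesssim\Gamma\sqrt n+\Gamma\sum_{j\le J}2^{j/2}\lambda_j^2\lesssim\Gamma\sqrt n .
\end{align*}
Finally, $\|t-t_J\|_2\lesssim\Gamma/\sqrt n$ and
\[
|Q(t)-Q(t_J)|\le\|A(t-t_J)\|_2\,\|A(t+t_J)\|_2+2n\|t-t_J\|_2 .
\]
By \eqref{eq:H} with $k=n$, the supremum of this expression has mean at most $C\Gamma\sqrt n$. \qed

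\subsection{Proofs of Corollaries~\ref{cor:lr} and~\ref{cor:fixed}}

For Corollary~\ref{cor:lr}, it suffices to show that $\E\|At\|_r\asymp n^{1/r}\|\ip xt\|_{L^\rho}$. The upper bound follows from $\|\cdot\|_r\le\|\cdot\|_\rho$, Jensen's inequality, and $n^{1/\rho}\le en^{1/r}$. For the lower bound, take $k:=\max\{1,\lfloor ne^{-r}\rfloor\}$. Then $k^{1/r}\gtrsim n^{1/r}$ and $\log(en/k)\ge\rho$. Now combine $\|\xi\|_r\ge k^{1/r-1}\sum_{i\le k}\xi_i^*$ with Proposition~\ref{prop:facts}(iii).

For Corollary~\ref{cor:fixed}, Theorem~\ref{thm:chevet} and Proposition~\ref{prop:facts}(i), (iv) give $\E A_{k,s}^2\lesssim\mu^2+k\log^2(en/k)$. The upper bound then follows from \eqref{eq:net}. For the lower bound, let $t$ maximize $\sum_{i\le k}\ip{x_i}t^2$ among $s$-sparse unit vectors. This maximum has mean at least $\mu^2$, and $t$ is independent of the remaining rows. Hence $\E\|At\|_2^2-n\ge\mu^2-k$. \qed

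\appendix
\section{Basic Facts on Log-Concave Random Variables}

Linear images, products, and convolutions of log-concave laws are log-concave. Borell's lemma implies that a seminorm of a log-concave vector has mean at most $C$ if it is at most $1$ with probability at least $2/3$. For these facts and part (i) below, see \cite[Chap.~2]{BGVV}.

\begin{proposition}\label{prop:facts}
Let $\xi\in\R^n$ have i.i.d.\ log-concave entries. Let $1\le k\le n$ and $\lambda:=\log(en/k)$.
\begin{enumerate}
\item[(i)] If $Z$ is a seminorm of a log-concave vector, then $\|Z\|_{L^q}\lesssim\frac qr\|Z\|_{L^r}$ for $q\ge r\ge1$.
\item[(ii)] If $\xi_1$ is symmetric and $q\ge1$, then $\|\sum_{i\le k}|\xi_i|\|_{L^{kq}}\lesssim k\|\xi_1\|_{L^q}$.
\item[(iii)] If $\xi_1$ is symmetric, then $\E\sum_{i\le k}\xi_i^*\gtrsim k\|\xi_1\|_{L^\lambda}$.
\item[(iv)] We have $\E\|\xi\|_{(k)}\lesssim\sqrt k\,\|\xi_1\|_{L^\lambda}$.
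\end{enumerate}
\end{proposition}

\begin{proof}
For symmetric $\xi_1\not\equiv0$, the function $r\mapsto\Prob(|\xi_1|>r)$ is log-concave on $[0,\infty)$ and equals $1$ at $0$. Hence, if $\Prob(|\xi_1|>b)\le e^{-q}$ with $b,q>0$, then $|\xi_1|$ is stochastically dominated by $b(1+E/q)$, where $E$ is standard exponential.

For (ii), take $b:=e\|\xi_1\|_{L^q}$. A sum of $k$ independent standard exponential variables has $L^{kq}$-norm at most $k+kq$, which gives the bound $3kb$.

For (iii), put $m:=\lfloor n/k\rfloor$ and $M:=\E\max_{i\le m}|\xi_i|$. Using $k$ disjoint groups of $m$ indices, we get $\E\sum_{i\le k}\xi_i^*\ge kM$. By Markov's inequality and independence, $\Prob(|\xi_1|>2M)\le(\log2)/m$. The domination above with $b:=2M$ and $q:=\log(m/\log2)\asymp\lambda$ gives $\|\xi_1\|_{L^\lambda}\lesssim M$.

For (iv), H\"older's inequality gives $\|\xi\|_{(k)}\le k^{1/2-1/(2\lambda)}\|\xi\|_{2\lambda}$. Now use Jensen's inequality, the bound $(n/k)^{1/(2\lambda)}\le\sqrt e$, and (i).
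\end{proof}

\end{document}
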